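\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\Linf}{L_{\infty}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\tga}{\widetilde{\gamma}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mC}{\mathfrak{C}}
\newcommand{\mL}{\mathfrak{L}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mN}{\mathfrak{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{pred}{Proposition}
\newtheorem{teo}{Theorem}
\date{}

\begin{document}

\begin{center}
{\Large\bf Formality for Hochschild Chains\\[0.2cm]
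from Formality for Cochains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Dolgushev's formality theorem for Hochschild
chains of the algebra of functions on an arbitrary smooth manifold.
The quasi-isomorphism for chains on $\bbR^d$ is obtained by transposing
the linearization of Kontsevich's morphism for cochains on
$\bbR^{d+1}$. Shoikhet's theorem and the vanishing property needed to
globalize it follow from one change of variables in Kontsevich's
integrals. The passage to a manifold uses the Poincar\'e lemma near the
diagonal in place of Fedosov resolutions.
\end{abstract}
~\\
MSC-class: 16E45; 53D55; 18G55.

\section{Introduction}

Tsygan's formality conjecture for chains \cite{Ts} says that Hochschild
chains of $C^\infty(M)$, as a module over Hochschild cochains, are
quasi-isomorphic to exterior forms, as a module over polyvector fields.
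It determines the Hochschild homology of quantized algebras of
functions. The conjecture was proved by Shoikhet \cite{Sh} for
$M=\bbR^d$ and by Dolgushev \cite{D} for every $M$. Beyond Kontsevich's
formality theorem \cite{K}, this proof has three stages. One applies
Stokes' formula on compactified configuration spaces of a punctured
disk, one shows that certain integrals over these spaces vanish, and
one constructs and identifies Fedosov resolutions of the two algebras
and the two modules. Later treatments and extensions \cite{CDH},
\cite{EK}, \cite{LSX} also start from Shoikhet's theorem. The operadic
approach \cite{TT}, \cite{DTT}, \cite{W} yields the formality of richer
structures, by heavier methods.

In this paper we prove the theorem of \cite{D} without these three
stages. Apart from classical facts, we use only Kontsevich's morphism
$U$ for vector spaces, with the properties established in \cite{K}.
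We add a coordinate $t$ to $\bbR^d$ and lift a polyvector field $\ga$ to
$\tga=\ga+\pa_t\wedge\dv\ga$. Polyvector fields and cochains on
$\bbR^{d+1}$ that are proportional to $e^t$ pair with forms and with
chains on $\bbR^d$. The linearization of $U$ at $\tga$ maps the former to
the latter, and its transpose is the desired map from chains to forms.
The one thing to check about Kontsevich's integrals is a cyclic symmetry
(proposition \ref{cyclic}), which expresses the additivity of angles.

Several ingredients come from earlier work. Tamarkin and Tsygan
\cite[section 4]{TT} already studied chains through the cochains of a
larger algebra, namely the square-zero extension of an algebra by its
dual. The lift $\ga\mapsto\tga$ is the divergence-free lift of
Khudaverdian and Voronov \cite{KV}. The transposed form of the chain
formality theorem appears in Cattaneo, Felder and Willwacher
\cite{CFW}. Closest to our argument is the paper of Felder and Shoikhet
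\cite{FS}, where the additivity of angles and integration by parts are
used to prove that $U$ is cyclic on polyvector fields that are
divergence-free for a constant volume form; see also \cite{WC}.
Proposition \ref{cyclic} adapts their idea to arbitrary polyvector
fields. Our globalization is a non-formal version of twisting by a
Maurer-Cartan form \cite{K}, \cite{CFT}, \cite{D0}, \cite{D}; the
exponential map is used for this purpose in \cite{CF}, and resolutions
by jets in \cite{CVdB}. What we add is the observation that, after the
lift, the theorem for chains is a consequence of the theorem for
cochains. The operators we arrive at are essentially Shoikhet's (see
section \ref{concl}).

The paper is organized as follows. Section \ref{linf} describes
$\Linf$-morphisms in terms of Maurer-Cartan elements. In section
\ref{hoch} we define the complexes, state the main result (theorem
\ref{main}) and recall Kontsevich's theorem. Section \ref{local} treats
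open subsets of $\bbR^d$, and section \ref{global} completes the proof.

Throughout, $M$ is a smooth real manifold of dimension $d$, not
necessarily compact or orientable. We sum over repeated coordinate
indices, write $|a|$ for the degree of $a$, and extend multilinear
operations to graded coefficients by the Koszul sign rule. DGLA stands
for differential graded Lie algebra.

\section{$\Linf$-morphisms and Maurer-Cartan elements}\label{linf}

By a {\it test algebra} we mean a graded commutative DG algebra
$(\Lambda,\delta)$ of the form $\bbR\oplus I$, where $I$ is a nilpotent
differential ideal. Let $(\mg,\pa)$ be a DGLA. An element
$\ga\in(I\otimes\mg)^1$ is a {\it Maurer-Cartan element} if
$(\delta+\pa)\ga+\frac12[\ga,\ga]=0$. For every DG $\mg$-module $(E,\pa)$,
including $\mg$ itself, it defines the differential
$$
\md_\ga=\delta+\pa+(\mbox{action of }\ga)\qquad\mbox{on }\Lambda\otimes E\,.
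$$

Let $\mg'$ be another DGLA and $E'$ a DG $\mg'$-module. Consider maps
$$
U_n:\wedge^n\mg\to\mg'[1-n]\quad(n\ge1)\,,\qquad
K_n:\wedge^n\mg\otimes E'\to E[-n]\quad(n\ge0)\,.
$$
For the purpose of signs we regard $U_n(\ga_1,\dots,\ga_n)$ and the
operators $U_{n+1}(\ga_1,\dots,\ga_n,\cdot\,)$ and
$K_n(\ga_1,\dots,\ga_n;\cdot\,)$ as graded symmetric functions of
$\ga_i\in\mg[1]$. Put
$$
U(\ga)=\sum_{n\ge1}\frac1{n!}U_n(\ga,\dots,\ga)\,,
$$
$$
U'_\ga=\sum_{n\ge0}\frac1{n!}U_{n+1}(\ga,\dots,\ga,\cdot\,)\,,\qquad
K_\ga=\sum_{n\ge0}\frac1{n!}K_n(\ga,\dots,\ga;\cdot\,)\,.
$$
The usual definitions (\cite[section 4]{K}, \cite{Ts}) have the following
well-known reformulation.

\begin{pred}\label{MC}
\begin{enumerate}
\item The maps $U_n$ form an $\Linf$-morphism if and only if $U(\ga)$ is a
Maurer-Cartan element for every test algebra and every Maurer-Cartan
element $\ga$. In this case $U'_\ga\md_\ga=\md_{U(\ga)}U'_\ga$.
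\item Let $U$ be an $\Linf$-morphism, and use it to regard $E'$ as an
$\Linf$-module over $\mg$. The maps $K_n$ form a morphism of
$\Linf$-modules $E'\to E$ if and only if
$K_\ga\md_{U(\ga)}=\md_\ga K_\ga$ for all such $\ga$.
\end{enumerate}
\end{pred}
{\bf Proof.} The stated equations are obtained by substituting $\ga$ into
the multilinear $\Linf$-identities and summing with the coefficients
$1/n!$. Conversely, every element of the Chevalley-Eilenberg coalgebra
of $\mg$ lies in a finite-dimensional DG subcoalgebra containing $1$. Its
dual is a test algebra, and its projection to $\mg[1]$ is a Maurer-Cartan
element. For this element the equations are the $\Linf$-identities
restricted to the subcoalgebra. $\Box$

\medskip\noindent
{\bf Remark.} In the ``only if'' direction the nilpotency of $I$ serves
only to make the sums finite. We shall also apply that direction when
they are finite because $\ga$ involves differential forms of positive
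degree.

\medskip
One calls $U$ (resp. $K$) a {\it quasi-isomorphism} if $U_1$ (resp. $K_0$)
is a quasi-isomorphism of complexes.

\section{Hochschild (co)chains and the formality theorems}\label{hoch}

Let $D^k_{poly}(M)$, $k\ge-1$, be the space of polydifferential operators
on $M$ with $k+1$ arguments. Their order may be required to be bounded
either locally or globally; the proof is the same. For $\Phi$ of degree
$k$ and $\Psi$ of degree $l$ the Gerstenhaber bracket is
$[\Phi,\Psi]=\Phi\{\Psi\}-(-1)^{kl}\Psi\{\Phi\}$, where
\begin{multline}\label{brace}
\Phi\{\Psi\}(a_1,\dots,a_{k+l+1})=\\
\sum_{i=0}^k(-1)^{il}\,
\Phi\big(a_1,\dots,a_i,\Psi(a_{i+1},\dots,a_{i+l+1}),\dots,a_{k+l+1}\big)\,.
\end{multline}
The differential is $\pa=[\mu,\cdot\,]$, where $\mu$ is the multiplication
of functions.

The space $C^{poly}_{-N}(M)$ of Hochschild chains of degree $-N$ consists
of $\infty$-jets of functions on $M^{N+1}$ along the diagonal. It is zero
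for $N<0$. Cochains act on chains by
\begin{multline}\label{action}
R_\Phi(a_0\otimes\dots\otimes a_N)=
\sum_{i=1}^{N-k}(-1)^{ki}\,a_0\otimes\dots\otimes
\Phi(a_i,\dots,a_{i+k})\otimes\dots\otimes a_N\\
+\sum_{j=N-k}^{N}(-1)^{N(j+1)}\,
\Phi(a_{j+1},\dots,a_N,a_0,\dots,a_{k+j-N})\otimes
a_{k+j-N+1}\otimes\dots\otimes a_j\,,
\end{multline}
and $\mb=R_\mu$ is the Hochschild boundary. Thus $C^{poly}(M)$ is a DG
module over the DGLA $D_{poly}(M)$.

Let $T^k_{poly}(M)=\Gamma(\wedge^{k+1}TM)$ and
$\cA^{-N}(M)=\Gamma(\wedge^NT^*M)$, both with zero differential. We fix
the signs of the contraction, the Lie derivative and the
Schouten-Nijenhuis bracket by
\begin{equation}\label{cartan}
\begin{gathered}
i_{\ga\wedge\eta}=i_\eta i_\ga\,,\qquad
L_\ga=i_\ga\dd+(-1)^k\dd\, i_\ga\,,\\
i_{[\ga,\eta]}=L_\ga i_\eta-(-1)^{k(l+1)}i_\eta L_\ga\,,
\end{gathered}
\end{equation}
where $|\ga|=k$ and $|\eta|=l$. Then $L$ makes $\cA(M)$ a module over
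$T_{poly}(M)$. Other conventions in use, including those of \cite{D},
give isomorphic pairs: one rescales the homogeneous components by
nonzero constants.

We need the Hochschild-Kostant-Rosenberg theorem \cite{HKR} in its smooth
version (\cite{Vey}, \cite[section 4.6]{K} for cochains, \cite{Tel} for
chains).

\begin{pred}\label{hkr}
The maps
$$
\cV(\ga)(a_1,\dots,a_N)=\frac1{N!}\,i_\ga(\dd a_1\wedge\dots\wedge\dd a_N)\,,
\qquad\ga\in T^{N-1}_{poly}(M)\,,
$$
$$
\mC(a_0\otimes\dots\otimes a_N)=\frac1{N!}\,a_0\,\dd a_1\wedge\dots\wedge\dd a_N
$$
are quasi-isomorphisms of complexes $\cV:T_{poly}(M)\to D_{poly}(M)$ and
$\mC:C^{poly}(M)\to\cA(M)$.
\end{pred}

The result we are going to prove is theorem 1 of \cite{D}.

\begin{teo}\label{main}
For every smooth manifold $M$ the DG modules $(T_{poly}(M),\cA(M))$ and
$(D_{poly}(M),C^{poly}(M))$ are quasi-isomorphic. Specifically, there is
a commutative diagram
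\begin{equation}\label{diagram}
\begin{array}{ccccccc}
 & & T_{poly}(M)&\stackrel{\bU}{\longrightarrow}&\mL&
 \stackrel{\tau_1}{\longleftarrow}&D_{poly}(M)\\[0.2cm]
 &\swarrow&\downarrow& &\downarrow& &\downarrow\\[0.2cm]
\cA(M)&\stackrel{\tau_2}{\longrightarrow}&\mM&
\stackrel{\bK}{\longleftarrow}&\mN&
\stackrel{\tau_3}{\longleftarrow}&C^{poly}(M)
\end{array}
\end{equation}
in which $\mL$ is a DGLA, the downward arrows denote DG module
structures, and
\begin{enumerate}
\item $\tau_1$ is an injective quasi-isomorphism of DGLAs, and $\tau_2$,
$\tau_3$ are injective quasi-isomorphisms of DG modules over
$T_{poly}(M)$ and $D_{poly}(M)$, respectively;
\item $\bU$ is an $\Linf$-quasi-isomorphism;
\item $\bK$ is a quasi-isomorphism of $\Linf$-modules over $T_{poly}(M)$,
which acts on $\mN$ through $\bU$.
\end{enumerate}
On cohomology $\bU_1$ and $\bK_0$ induce $\cV$ and $\mC$.
\end{teo}
{\bf Remark.} Chains may also be defined as functions on $M^{N+1}$ or as
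their germs along the diagonal. Proposition \ref{hkr} holds for these
versions too \cite{Tel}. Hence taking jets is a quasi-isomorphism of DG
modules, and the formality statement carries over to them, as in \cite{D}.

\medskip
Let us now recall Kontsevich's morphism. For $n\ge1$ let $X_{n,m}$ be the
space of configurations of distinct points $z_1,\dots,z_n$ in the
hyperbolic plane and distinct, cyclically ordered points
$q_0,\dots,q_m$ on its boundary circle, modulo $PSL_2(\bbR)$. Setting
$q_0=\infty$ identifies it with the connected oriented manifold
$C^+_{n,m}$ of \cite{K}. Let $2\pi\varphi(z;q,w)$ be the oriented angle at
$z$ from the geodesic towards $q$ to the geodesic towards $w$. Then,
modulo integers,
\begin{equation}\label{angles}
\varphi(z;q,w)-\varphi(z;q,q')=\varphi(z;q',w)\,,\qquad\varphi(z;q,q)=0\,.
\end{equation}
Let $v$ run over the labels $1,\dots,n,\bar0,\dots,\bar m$, and put
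$w_i=z_i$, $w_{\bar\jmath}=q_j$. Given linear functions $p_v$ on $\bbR^d$,
define $(\bbR^d)^*$-valued one-forms on $X_{n,m}$ by
\begin{equation}\label{omega}
\omega_i^{r}=\sum_{v\ne i}p_v\,\dd\varphi(z_i;q_r,w_v)\,,\qquad
1\le i\le n\,,\quad 0\le r\le m\,.
\end{equation}
Note that $\omega_i^0$ does not involve $p_{\bar0}$. We write polyvector
fields as functions of the coordinates $x^a$ and of the odd variables
$\psi_a=\pa/\pa x^a$. For a constant polyvector $\xi$, the form
$\xi(\omega)$ is obtained by substituting the components of $\omega$ for
the $\psi_a$.

\begin{teo}[Kontsevich, {\cite[sections 6, 7]{K}}; signs in \cite{AMM}]\label{kont}
For every $d$ there is an $\Linf$-morphism
$U:T_{poly}(\bbR^d)\to D_{poly}(\bbR^d)$ with $U_1=\cV$ and the following
properties.
\begin{enumerate}
\item $U_n(\ga_1,\dots,\ga_n)(f_1,\dots,f_m)$ is a polydifferential
expression in all its arguments, with constant coefficients. For
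$\ga_i=e^{p_i}\xi_i$ with $\xi_i$ constant, and $f_j=e^{p_{\bar\jmath}}$,
it equals the product of these exponentials times
\begin{equation}\label{symbol}
\varepsilon\int_{X_{n,m}}\xi_1(\omega_1^0)\wedge\dots\wedge\xi_n(\omega_n^0)\,.
\end{equation}
The constant $\varepsilon$ depends on the degrees of $\ga_1,\dots,\ga_n$
and not on $d$.
\item $U$ is equivariant under affine transformations of $\bbR^d$.
\item $U_n(\ga_1,\dots,\ga_n)=0$ if $n\ge2$ and all $\ga_i$ are vector
fields.
\item $U_n(\ga_1,\dots,\ga_n)=0$ if $n\ge2$ and $\ga_1$ is a linear
vector field.
\end{enumerate}
\end{teo}
Expanding (\ref{symbol}) gives the familiar sum over graphs without
loops: an edge $i\to v$ contributes the form $\dd\varphi(z_i;q_0,w_v)$
and a derivative of the factor placed at $v$. The value of $\varepsilon$
will play no role.

Property 4 extends to affine vector fields by translation invariance,
because a constant vector field is the difference of a linear one and
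its translate. Since the $U_n$ are differential operators, the theorem
also holds on open subsets of $\bbR^d$.

\section{Formality theorem for chains on $\bbR^d$}\label{local}

\subsection{An additional coordinate}

Let $V\subset\bbR^d$ be open and let $\tV=V\times\bbR$, with last
coordinate $t$ and corresponding odd variable $\theta=\pa/\pa t$.
Functions and forms on $V$ are pulled back to $\tV$ without change of
notation. For $\ga\in T_{poly}(V)$ put
\begin{equation}\label{lift}
\tga=\ga+\theta\,\dv\ga\,,\qquad
{\rm div}=\frac{\pa}{\pa x^a}\frac{\pa}{\pa\psi_a}\,,
\end{equation}
where odd derivatives act from the left.

\begin{pred}\label{lie}
The map $\ga\mapsto\tga$ is a morphism of graded Lie algebras
$T_{poly}(V)\to T_{poly}(\tV)$.
\end{pred}
{\bf Proof.} On polyvector fields independent of $t$, the divergence with
respect to $e^{-t}\dd t\,\dd x$ is ${\rm div}-\pa/\pa\theta$. It sends
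$\ga+\theta\eta$ to $\dv\ga-\eta-\theta\,\dv\eta$. Since
${\rm div}^2=0$, the field $\tga$ is the only $t$-independent
divergence-free field that reduces to $\ga$ at $\theta=0$.
Divergence-free fields are closed under the bracket \cite{Ko}, and
setting $\theta=0$ preserves the bracket of $t$-independent fields.
Hence $[\tga_1,\tga_2]$ is the lift of $[\ga_1,\ga_2]$. $\Box$

\medskip
The next proposition is the heart of the proof.

\begin{pred}\label{cyclic}
Let $\Phi=U_n(\ga_1,\dots,\ga_n)$ and $\tPhi=U_n(\tga_1,\dots,\tga_n)$
for homogeneous $\ga_i\in T_{poly}(V)$, or let $\Phi$ and $\tPhi$ be the
multiplications on $V$ and $\tV$. Denote by $m$ their number of
arguments. Then $\tPhi$ has $t$-independent coefficients and agrees with
$\Phi$ on functions on $V$. Moreover,
\begin{multline}\label{cyc}
\int_Vf_0\,e^{-t}\,\tPhi(f_1,\dots,e^tf_r,\dots,f_m)\,\dd x\\
=(-1)^{mr}\int_Vf_r\,\Phi(f_{r+1},\dots,f_m,f_0,\dots,f_{r-1})\,\dd x
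\end{multline}
whenever $1\le r\le m$, $f_0,\dots,f_m\in C^\infty(V)$, and $f_r$ has
compact support.
\end{pred}
{\bf Proof.} For the multiplications everything is obvious. In the other
case the coefficients of $\tPhi$ are independent of $t$ because those of
the $\tga_i$ are. If the arguments of $\tPhi$ are also independent of $t$,
the $t$-components of the forms (\ref{omega}) vanish. So the terms with
$\theta$ drop out of (\ref{symbol}), and $\tPhi$ agrees with $\Phi$.

Both integrands in (\ref{cyc}) are polydifferential expressions in
$\ga_1,\dots,\ga_n$, $f_0,\dots,f_m$ with constant coefficients. We
compute their symbols, which are polynomials in the $p_v$, by taking
$\ga_i=e^{p_i}\xi_i$ and $f_j=e^{p_{\bar\jmath}}$. It suffices to show that
the symbols of the two sides agree when
\begin{equation}\label{sumzero}
\sum_vp_v=0\,.
\end{equation}
Indeed, their difference then lies in the ideal generated by the
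components of $\sum_vp_v$. This means that the two integrands differ by
the divergence of a multilinear differential expression, and that
expression has compact support when $f_r$ does.

Since $\theta^2=0$, we have $\tga_i=e^{p_i}\xi_i(\psi+\theta p_i)$. On the
left side of (\ref{cyc}) the only input depending on $t$ is $e^tf_r$.
Hence the form (\ref{omega}) attached to $z_i$ has $x$-components
$\omega_i^0$ and $t$-component $\dd\varphi(z_i;q_0,q_r)$. The symbol of
the left side is therefore (\ref{symbol}) with $\omega_i^0$ replaced by
$\omega_i^0+p_i\,\dd\varphi(z_i;q_0,q_r)$. By (\ref{sumzero}) and
(\ref{angles}),
\begin{equation}\label{key}
\omega_i^0+p_i\,\dd\varphi(z_i;q_0,q_r)
=\sum_{v\ne i}p_v\big(\dd\varphi(z_i;q_0,w_v)-\dd\varphi(z_i;q_0,q_r)\big)
=\omega_i^r\,.
\end{equation}

Now $\xi_1(\omega_1^r)\wedge\dots\wedge\xi_n(\omega_n^r)$ is the pull-back
of the form in (\ref{symbol}), written for the arguments
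$f_{r+1},\dots,f_m,f_0,\dots,f_{r-1}$, under the diffeomorphism of
$X_{n,m}$ given by
$$
(q_0,\dots,q_m)\mapsto(q_r,\dots,q_m,q_0,\dots,q_{r-1})\,.
$$
Before taking the quotient by the connected group $PSL_2(\bbR)$, this map
permutes $m+1$ circle factors by the $r$-th power of a cycle. So it
multiplies the orientation by $(-1)^{mr}$. Finally, $\varepsilon$ is the
same on both sides, since $|\tga_i|=|\ga_i|$. $\Box$

\subsection{Two invariant pairings}

Let $P\subset T_{poly}(\tV)$ and $Q\subset D_{poly}(\tV)$ consist of the
elements all of whose coefficients lie in $e^tC_c^\infty(V)$. These
subspaces are preserved by brackets with elements having $t$-independent
coefficients, and $U_{n+1}(\tga_1,\dots,\tga_n,\cdot\,)$ maps $P$ to $Q$.

For $H\in P$ and $\Psi\in Q$ of degree $N-1$, an $N$-form $\alpha$ on $V$,
and $a_j\in C^\infty(V)$, put
\begin{equation}\label{pairings}
\begin{aligned}
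\la H,\alpha\ra&=(-1)^N\int_Ve^{-t}\,i_H\alpha\;\dd x\,,\\
\la\Psi,a_0\otimes\dots\otimes a_N\ra&=
(-1)^N\int_Ve^{-t}\,a_0\,\Psi(a_1,\dots,a_N)\,\dd x\,.
\end{aligned}
\end{equation}
The pairings are zero in all other degrees. A form on $V$ is determined
by its pairings with the elements of $P$. Until the end of this section,
chains are finite sums of tensors $a_0\otimes\dots\otimes a_N$ unless jets
are mentioned.

\begin{pred}\label{invariant}
Let $\ga\in T^k_{poly}(V)$, and let $\Phi,\tPhi$ be a pair of cochains of
degree $k$ as in proposition \ref{cyclic}. For $H\in P$ and $\Psi\in Q$ of
degree $l$, any form $\alpha$ and any chain $c$,
\begin{align}
\la[\tga,H],\alpha\ra+(-1)^{kl}\la H,L_\ga\alpha\ra&=0\,,\label{invT}\\
\la[\tPhi,\Psi],c\ra+(-1)^{kl}\la\Psi,R_\Phi c\ra&=0\,.\label{invD}
\end{align}
\end{pred}
{\bf Proof.} We may assume that $\alpha$ and $c=a_0\otimes\dots\otimes a_N$
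have degree $-N$, where $N=k+l+1$.

Write $i_H\alpha=e^t\beta$, where $\beta$ is a compactly supported $k$-form
on $V$. Since $\alpha$ is pulled back from $V$, we have
$L_{\tga}\alpha=L_\ga\alpha$, and (\ref{cartan}) gives
$$
i_{[\tga,H]}\alpha=L_{\tga}(e^t\beta)-(-1)^{k(l+1)}\,i_HL_\ga\alpha\,.
$$
As $i_{\tga}\beta=0$ for reasons of degree,
$$
e^{-t}L_{\tga}(e^t\beta)=i_{\tga}(\dd\beta+\dd t\wedge\beta)
=i_\ga\dd\beta+i_{\dv\ga}\beta
=\frac{\pa}{\pa x^a}\big(i_{\pa\ga/\pa\psi_a}\beta\big)\,.
$$
This has integral zero. The signs in (\ref{pairings}) contribute
$(-1)^{N-(l+1)}=(-1)^k$, and (\ref{invT}) follows.

Write $R_\Phi c=R'c+R''c$ for the two sums in (\ref{action}). Comparing
$R'c$ with (\ref{brace}) and using that $\tPhi$ agrees with $\Phi$ on
functions on $V$, we get $\la\Psi,R'c\ra=\la\Psi\{\tPhi\},c\ra$. Thus
(\ref{invD}) reduces to
\begin{equation}\label{rest}
\la\tPhi\{\Psi\},c\ra+(-1)^{kl}\la\Psi,R''c\ra=0\,.
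\end{equation}
For $0\le i\le k$ put $j=i+l+1$ and
$$
f=e^{-t}\Psi(a_{i+1},\dots,a_j)\in C_c^\infty(V)\,,\qquad
J_i=\int_Vf\,\Phi(a_{j+1},\dots,a_N,a_0,\dots,a_i)\,\dd x\,.
$$
By (\ref{cyc}) with $m=k+1$ and $r=i+1$, the $i$-th term of
$\la\tPhi\{\Psi\},c\ra$ is
$$
(-1)^{N+il+(k+1)(i+1)}J_i=(-1)^{l+iN}J_i\,.
$$
By (\ref{action}), the $j$-th term of $(-1)^{kl}\la\Psi,R''c\ra$ is
$$
(-1)^{kl+(l+1)+N(j+1)}J_i=(-1)^{l+1+iN}J_i\,.
$$
These terms cancel in pairs, which proves (\ref{rest}). $\Box$

\subsection{The morphism for chains}

Consider the number $\la U_{n+1}(\tga_1,\dots,\tga_n,H),c\ra$, and write
$H=e^t(\eta+\theta\eta')$ with $\eta,\eta'$ polyvector fields on $V$. The
term $\eta'$ does not contribute. Indeed, all inputs other than $H$ are
independent of $t$, so the form (\ref{omega}) attached to the point
carrying $H$ has no $t$-component. Integrating by parts, we remove all
derivatives from $\eta$. We obtain a unique form
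$K_n(\ga_1,\dots,\ga_n;c)$ on $V$ such that
\begin{equation}\label{defK}
\la H,K_n(\ga_1,\dots,\ga_n;c)\ra=
(-1)^{\kappa|H|}\,\la U_{n+1}(\tga_1,\dots,\tga_n,H),c\ra
\end{equation}
for all $H\in P$, where $\kappa=\sum_i(|\ga_i|-1)$. In other words,
$K_n(\ga_1,\dots,\ga_n;\cdot\,)$ is the graded transpose of the operator
$U_{n+1}(\tga_1,\dots,\tga_n,\cdot\,)$ of degree $\kappa$. In particular
$K_n$ has degree $-n$ and the required symmetry. It is a differential
operator with constant coefficients in the $\ga_i$ and in
$a_0,\dots,a_N$, so it extends to the space of jets $C^{poly}(V)$.

\begin{teo}\label{loc}
The maps $K_n$ form a morphism $C^{poly}(V)\to\cA(V)$ of $\Linf$-modules
over $T_{poly}(V)$, where $T_{poly}(V)$ acts on chains through $U$.
Moreover,
\begin{enumerate}
\item $K_0=\mC$;
\item $K$ is equivariant under affine transformations;
\item $K_n(\ga_1,\dots,\ga_n;c)=0$ if $n\ge1$ and $\ga_1$ is a linear
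vector field.
\end{enumerate}
\end{teo}
{\bf Proof.} At a given point each $\Linf$-identity involves only a finite
jet of the chain. It is therefore enough to check it on finite sums of
tensors.

Let $\Lambda$ be a test algebra and $\ga$ a Maurer-Cartan element of
$T_{poly}(V)$ over it. By proposition \ref{lie}, $\tga$ is a Maurer-Cartan
element too. Consider $P$, $Q$, forms and chains, all tensored with
$\Lambda$, with the respective differentials
$$
\delta+[\tga,\cdot\,]\,,\qquad\delta+[\mu+U(\tga),\cdot\,]\,,\qquad
\delta+L_\ga\,,\qquad\delta+R_{\mu+U(\ga)}\,.
$$
Denote each of them by $\md$. By proposition \ref{invariant}, both
pairings satisfy
$$
\delta\la X,Y\ra=\la\md X,Y\ra+(-1)^{|X|}\la X,\md Y\ra\,.
$$
By proposition \ref{MC}, the operator $U'_{\tga}$ commutes with $\md$, and
by (\ref{defK}) we have $\la H,K_\ga c\ra=\la U'_{\tga}H,c\ra$. Hence
\begin{align*}
\la H,K_\ga\md c\ra&=\la U'_{\tga}H,\md c\ra
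=(-1)^{|H|}\big(\delta\la U'_{\tga}H,c\ra-\la U'_{\tga}\md H,c\ra\big)\\
&=(-1)^{|H|}\big(\delta\la H,K_\ga c\ra-\la\md H,K_\ga c\ra\big)
=\la H,\md K_\ga c\ra\,.
\end{align*}
So $K_\ga\md=\md K_\ga$, and $K$ is a morphism by proposition \ref{MC}.

Property 1 is the identity $\la\cV(H),c\ra=\la H,\mC(c)\ra$. For property
2, extend an affine map to $\tV$ so that it fixes $t$. It commutes with
the lift (\ref{lift}) and with $U$, and it multiplies both pairings by the
same constant. For property 3, observe that the lift of a linear vector
field is an affine vector field. So the right side of (\ref{defK})
vanishes by property 4 in theorem \ref{kont}. $\Box$

\section{Formality theorem for $C^{poly}(M)$}\label{global}

\subsection{Resolutions by forms near the diagonal}

Choose a Riemannian metric on $M$ and denote the points of $M\times M$ by
$(u,x)$. For a sufficiently small positive smooth function $\rho$ on $M$,
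the neighborhood of the diagonal
$$
W=\{(\exp_xw,\,x)\ :\ w\in T_xM,\ |w|<\rho(x)\}
$$
has two properties:
\begin{itemize}
\item[(a)] the projection $(u,x)\mapsto x$ makes $W$ a bundle of open balls
over $M$, with the diagonal as its zero section;
\item[(b)] the map $(u,x)\mapsto(u,\exp_u^{-1}x)$ is an open embedding
$W\to TM$.
\end{itemize}

Let $F$ be one of the symbols $T_{poly}$, $D_{poly}$, $\cA$, $C^{poly}$. In
each degree $F(M)$ is the space of sections of a vector bundle, whose
fiber at $x$ we denote by $F_x$. For $D_{poly}$ this bundle is a union of
bundles of finite rank. For $C^{poly}$ it is an inverse limit of such
bundles, functions on $M$ acting through the factor $a_0$. The
differentials $\pa$ and $\mb$ are $C^\infty(M)$-linear, that is, they are
maps of bundles.

Let $F^\natural$ be the space of smooth sections over $W$ of the bundle
with fibers $\wedge^\bullet T_u^*M\otimes F_x$, graded by total degree.
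Its elements are differential forms in $u$ with values in $F(W_u)$, where
$W_u=\{x:(u,x)\in W\}$. Brackets, actions, $\pa$ and $\mb$ are applied in
the variable $x$. Let $\dd_u$ be the de Rham differential in $u$ at
constant $x$. It is a derivation of all these operations, and we add it
to the differential of $F^\natural$. This gives a DGLA and two DG modules
$$
\mL=(D_{poly}^\natural,\,\dd_u+\pa)\,,\qquad
\mN=(C^{poly\,\natural},\,\dd_u+\mb)\,,\qquad
\mM=(\cA^\natural,\,\dd_u)\,.
$$
Here $\mL$ acts on $\mN$ by $R$, and $T_{poly}(M)$ acts on $\mM$ by $L$.

Let $\tau:F(M)\to F^\natural$ be the inclusion of the sections independent
of $u$. It is compatible with all the operations. Let
$\sigma:F^\natural\to F(M)$ be the map that takes the component of form
degree zero and sets $u=x$.

\begin{pred}\label{poincare}
The maps $\tau$ and $\sigma$ are mutually inverse homotopy equivalences
of complexes.
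\end{pred}
{\bf Proof.} Clearly $\sigma\tau=1$. By (a), radial integration in each
ball gives an operator $h$ with $1-\tau\sigma=\dd_uh+h\,\dd_u$, as in the
Poincar\'e lemma. Both $\sigma$ and $h$ act at fixed $x$, so they commute,
in the graded sense, with the bundle maps $\pa$ and $\mb$. $\Box$

\subsection{Proof of theorem \ref{main}}

We take for $\tau_1,\tau_2,\tau_3$ the maps $\tau$. Part 1 of the theorem
is then proposition \ref{poincare}. From now on we omit $\tau$ from the
notation.

By (b), each $W_u$ is an open subset of the vector space $T_uM$. We apply
$U_n$ and $K_n$ on each $W_u$ and extend them multilinearly over forms in
$u$. By affine equivariance this requires no choice of basis in $T_uM$.

Now let $u$ range over an open set $O\subset M$ on which a frame of $TM$
is chosen. Let $y^a(u,x)$ be the components of $\exp_u^{-1}x$, and let
$\dd'$ be the de Rham differential in $u$ at constant $y$. The operators
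$U_n$ and $K_n$ have constant coefficients in $y$, so they commute with
$\dd'$. Thus over $O$ they are $\Linf$-morphisms for the differentials in
which $\dd_u$ is replaced by $\dd'$.

By the chain rule, $\dd_u-\dd'$ is the Lie derivative along the one-form
with values in vector fields
$$
B=(\dd_uy^a)\,\frac{\pa}{\pa y^a}\,.
$$
That is, it equals $[B,\cdot\,]$ on polyvector fields and on cochains,
$L_B$ on forms, and $R_B$ on chains. Applying $\dd_u^2=0$ to functions,
we get
\begin{equation}\label{MCB}
\dd'B+\tfrac12[B,B]=0\,.
\end{equation}
A change of frame $y\mapsto g(u)y$ adds to $B$ the term
$(g^{-1}\dd g\,y)^a\,\pa/\pa y^a$, whose values are linear vector fields.

For $\ga_i\in T_{poly}(M)$ and $c\in\mN$ define
\begin{equation}\label{globalUK}
\begin{aligned}
\bU_n(\ga_1,\dots,\ga_n)&=\sum_{j\ge0}\frac1{j!}\,
U_{n+j}(B,\dots,B,\ga_1,\dots,\ga_n)\,,&&n\ge1\,,\\
\bK_n(\ga_1,\dots,\ga_n;c)&=\sum_{j\ge0}\frac1{j!}\,
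K_{n+j}(B,\dots,B,\ga_1,\dots,\ga_n;c)\,,&&n\ge0\,.
\end{aligned}
\end{equation}
The terms with $j>d$ vanish because $B$ is a one-form in $u$. By property 4
in theorem \ref{kont} and property 3 in theorem \ref{loc}, these
expressions do not depend on the frame. They therefore define maps with
values in $\mL$ and $\mM$, and the $\Linf$-identities can be checked over
$O$.

Let $\ga$ be a Maurer-Cartan element of $T_{poly}(M)$ over a test algebra.
From (\ref{MCB}) and $\dd'\ga+[B,\ga]=\dd_u\ga=0$ we see that $B+\ga$ is a
Maurer-Cartan element for the differential $\delta+\dd'$. We apply
proposition \ref{MC} to it, as the remark after that proposition allows.
Property 3 in theorem \ref{kont} gives $U(B)=B$, so
$$
U(B+\ga)=B+\bU(\ga)\,,\qquad K_{B+\ga}=\bK_\ga\,.
$$
Thus $B+\bU(\ga)$ satisfies the Maurer-Cartan equation for
$\delta+\dd'+\pa$. Subtracting (\ref{MCB}) and using $\pa B=0$, we obtain
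$$
(\delta+\dd_u+\pa)\,\bU(\ga)+\tfrac12[\bU(\ga),\bU(\ga)]=0\,.
$$
Likewise $\bK_\ga$ intertwines the differentials
$$
\delta+\dd'+\mb+R_{B+\bU(\ga)}=\delta+\dd_u+\mb+R_{\bU(\ga)}
\quad\mbox{and}\quad
\delta+\dd'+L_{B+\ga}=\delta+\dd_u+L_\ga\,.
$$
By proposition \ref{MC}, $\bU$ is an $\Linf$-morphism $T_{poly}(M)\to\mL$,
and $\bK$ is a morphism of $\Linf$-modules $\mN\to\mM$.

Finally, $\sigma$ annihilates the terms with $j\ge1$ in (\ref{globalUK}),
since they have positive form degree in $u$. The maps $U_1=\cV$ and
$K_0=\mC$ are independent of coordinates. Hence
$$
\sigma\,\bU_1=\cV\,,\qquad\sigma\,\bK_0\,\tau=\mC\,.
$$
By propositions \ref{hkr} and \ref{poincare}, $\bU_1$ and $\bK_0$ are
quasi-isomorphisms which induce $\cV$ and $\mC$ on cohomology. Theorem
\ref{main} follows. $\Box$

\section{Concluding remarks}\label{concl}

Although we did not use it, the morphism (\ref{defK}) is given by the same
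integrals as Shoikhet's, up to signs and normalization. Let $z_0$ be the
point carrying $H$. The computation (\ref{key}), with $z_0$ in place of
$q_r$, shows that after integration by parts no edge ends at $z_0$, and an
edge from $z_i$ to $w$, $i\ge1$, carries the form $\dd\varphi(z_i;z_0,w)$.
An edge from $z_0$ to $w$ carries $\dd\varphi(z_0;q_0,w)$. These are the
two kinds of angle forms in \cite[section 2.2.3]{Sh}, with $z_0$ as the
center of the disk. So Shoikhet's identities are among the consequences
of Kontsevich's identities in one more dimension.

The function $e^t$ plays the role of a density: the lift of a vector field
$\ga$ acts on $e^tf$ by $f\mapsto\ga(f)+f\,\dv\ga$. For a Poisson bivector
$\pi$, formula (\ref{cyc}) says that the Kontsevich star-product of
$\widetilde\pi$ makes $e^tC_c^\infty(V)$ into a bimodule over the quantized
algebra of $V$ which is dual to the diagonal bimodule under integration.
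From this point of view, formality for chains is formality for cochains
with coefficients in the dual bimodule.

\end{document}
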